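\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of scattering below energy for the cubic fourth-order Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the equation $iu_t+\Delta^2u+|u|^2u=0$ is globally well-posed and scatters in $H^s(\R^n)$ for $5\le n\le7$ and $s>n/4$. This contains the theorem of Miao, Wu and Zhang. A scalar recursion in the frequency replaces the multilinear estimates of the $I$-method, and a perturbation of the two-particle virial identity supplies the decay.
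\end{abstract}

\section{Introduction}

We study the long-time behavior of solutions to the defocusing problem
\begin{equation}\label{Eq}
\begin{cases}
i\partial_tu+\Delta^2u+|u|^2u=0,\qquad (t,x)\in\R\times\R^n,\\
u(0)=u_0\in H^s(\R^n),
\end{cases}
\end{equation}
in dimensions $5\le n\le7$. Smooth solutions conserve the $L^2$ norm and the energy $\frac12\|\Delta u\|_2^2+\frac14\|u\|_4^4$, but the energy may be infinite when $s<2$.

The linear theory is due to Ben-Artzi, Koch and Saut \cite{BKS}; see also \cite{P07}. Pausader \cite{P09} treated \eqref{Eq} in $H^2$. The main theorem of Miao, Wu and Zhang \cite{MWZ} states that global well-posedness and scattering hold for $s>\frac{16}{11}$, $\frac{16}{9}$, $\frac{45}{23}$ when $n=5,6,7$, respectively. Their argument follows Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}: the $I$-method is coupled to an interaction Morawetz estimate by rescaling and a bootstrap. Dinh \cite{Dinh} extended this scheme to other powers, with higher thresholds in the cubic case. We prove the following result.

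\begin{theorem}\label{main}
Let $5\le n\le7$ and $s>n/4$. For each $u_0\in H^s(\R^n)$, problem \eqref{Eq} has a unique solution $u\in C(\R;H^s)$. It depends continuously on $u_0$ on compact time intervals, and
\[
\sup_{t\in\R}\|u(t)\|_{H^s}\le C(\|u_0\|_{H^s}).
\]
Moreover, there are $u_\pm\in H^s$ such that $\|u(t)-e^{it\Delta^2}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.
\end{theorem}

Since $\frac54<\frac{16}{11}$, $\frac32<\frac{16}9$ and $\frac74<\frac{45}{23}$, this includes \cite[Theorem~1.1]{MWZ}. The proof works with the $L^4_x$ norm throughout and has three steps.

First, on $[0,T]$ the part of $u$ above frequency $T^\delta$ is bounded in $L^2_tL^4_x$, for any $\delta>0$. This follows from H\"older's inequality and an induction on the frequency. It needs no Morawetz estimate, no rescaling, no multilinear multiplier theorem and no case analysis. The idea of controlling an energy increment by such a long-time Strichartz estimate is Dodson's \cite{Dod}. For the three-dimensional cubic Schr\"odinger equation he used radial symmetry, which Su and Zhao \cite{SZ} recently removed by means of bilinear estimates. For \eqref{Eq}, the gain of derivatives in the linear estimates is enough.

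Second, $\int_0^T\|u\|_4^4\,dt=o(T)$. By the first step we may cut off the high frequencies and ignore all powers of the cutoff, so a crude estimate suffices. We use the tensor product formulation of Colliander, Grillakis and Tzirakis \cite{CGT}, as in \cite{MWZ}, but with a nearly quadratic weight. Positivity then comes from the virial identity and Hardy's inequality. We do not use the interaction Morawetz estimates of \cite{P09,MWZ}; see Remark~\ref{weight}.

Third, this decay on average implies scattering. Here we adapt the criterion of Tao \cite{Tao} and of Dodson and Murphy \cite{DM}. Arora, Dodson and Murphy \cite{ADM} also deduce scattering from a sublinear space-time bound.

Section~2 contains the linear estimates and the local theory. Sections~3 and~4, which are independent of each other, give the interaction estimate and the almost conservation law. Section~5 completes the proof. Apart from textbook harmonic analysis, including the fractional Leibniz rule, the paper is self-contained.

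We close the introduction with notation. We write $a\lesssim b$ for $a\le Cb$, and set $\|f\|_r=\|f\|_{L^r}$, $(f,g)=\int f\bar g$, $\jz=(1+|z|^2)^{1/2}$ and $H^\infty=\bigcap_kH^k$. Put
\[
F(u)=|u|^2u,\quad S(t)=e^{it\Delta^2},\quad
\gamma=2-\frac n4\in\Big[\frac14,\frac34\Big],\quad
p=\frac{16}n,\quad q=\frac{16}{8-n}.
\]
Note that $2<p<q<\infty$. For a time interval $J$, define
\[
\|u\|_{Z(J)}=\|u\|_{L^q(J;L^4)},\qquad
\|u\|_{X^s(J)}=\|u\|_{L^\infty(J;H^s)}+\|\jn^su\|_{L^p(J;L^4)}.
\]
For $s>n/4$ we have $H^s\subset L^4$, and hence
\begin{equation}\label{ZX}
\|u\|_{Z(J)}\lesssim\min\{1,|J|^{1/q}\}\,\|u\|_{X^s(J)}.
\end{equation}
Fix a smooth radial function $0\le\varphi\le1$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. The letters $M,N$ denote dyadic numbers. Let $P_{\le M}$ have symbol $\varphi(\xi/M)$, and put $P_{>M}=1-P_{\le M}$ and $P_M=P_{\le M}-P_{\le M/2}$. We write $u_{\le M}=P_{\le M}u$, and so on. These operators are uniformly bounded on every $L^r$, and we use Bernstein's inequalities freely.

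\section{The Strichartz Estimates and Local Theory}

All the linear estimates come from one kernel bound. Let
\[
k_M(t)=\min\{|t|^{-n/8},\,M^{-n/2}|t|^{-n/4}\}.
\]
This function decreases in $|t|$. It is integrable precisely because $4<n<8$, and $\|k_M\|_{L^1(\R)}=CM^{-2\gamma}$.

\begin{proposition}[Linear estimates; cf.\ \cite{BKS,P07}]\label{linear}
We have
\begin{equation}\label{disp}
\|S(t)f\|_4\lesssim|t|^{-n/8}\|f\|_{4/3},\qquad
\|P_{>M}S(t)f\|_4\lesssim k_M(t)\|f\|_{4/3}.
\end{equation}
Let $u(t)=S(t-t_0)f+i\int_{t_0}^tS(t-\tau)G(\tau)\,d\tau$ and $s\ge0$. On any interval containing $t_0$,
\begin{align}
\|u\|_{X^s}&\lesssim\|f\|_{H^s}+\|\jn^sG\|_{L^{p'}L^{4/3}},\label{S1}\\
\|u\|_{Z}&\le\|S(t-t_0)f\|_Z+C\|G\|_{L^{q/3}L^{4/3}},\label{S2}\\
\|u_{>M}\|_{L^2L^4}&\lesssim M^{-s-\gamma}\|f\|_{H^s}+M^{-2\gamma}\|P_{>M}G\|_{L^2L^{4/3}}.\label{S3}
\end{align}
\end{proposition}

\begin{proof}
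The Hessian of $|\xi|^4$ is nondegenerate for $\xi\ne0$. By stationary phase and scaling, the kernel of $P_MS(t)$ is therefore $O(M^n(1+M^4|t|)^{-n/2})$. Interpolation with the $L^2$ bound gives
\[
\|P_MS(t)\|_{L^{4/3}\to L^4}\lesssim M^{n/2}(1+M^4|t|)^{-n/4},
\]
and dyadic summation gives \eqref{disp}.

By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-n/8}$ maps $L^{p'}$ to $L^p$ and $L^{q/3}$ to $L^q$. The first fact and the $TT^*$ argument give \eqref{S1}. The second gives \eqref{S2}, as in \cite{CW}.

Finally, convolution with $k_{M/2}$ has norm $O(M^{-2\gamma})$ on $L^2(\R)$. Since $P_{>M}=P_{>M/2}P_{>M}$, this bounds the Duhamel term in \eqref{S3}. By $TT^*$ it also gives $\|P_{>M/2}S(t)g\|_{L^2L^4}\lesssim M^{-\gamma}\|g\|_2$, which we apply to $g=P_{>M}f$.
\end{proof}

\begin{proposition}[Local well-posedness]\label{local}
Let $s>n/4$ and $u_0\in H^s$. Then \eqref{Eq} has a unique maximal solution $u\in C(I;H^s)$, which depends continuously on $u_0$ on compact subintervals of $I$. For every interval $J$ with $0\in J\subset I$ and $\|u\|_{Z(J)}\le L$,
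\begin{equation}\label{persist}
\|u\|_{X^s(J)}\le C(L)\|u_0\|_{H^s}.
\end{equation}
If $\|u\|_{Z(J)}<\infty$ for all bounded $J\subset I$, then $I=\R$. If $u_0\in H^\infty$, then $u\in C^1(\R;H^\infty)$.
\end{proposition}

\begin{proof}
The fractional Leibniz rule \cite{GO} gives
\[
\|\jn^s(f_1f_2f_3)\|_{4/3}\lesssim\sum_j\|\jn^sf_j\|_4\prod_{l\ne j}\|f_l\|_4.
\]
Since $1/p'=1/p+2/q$, it follows that
\begin{equation}\label{tri}
\|\jn^s(u_1\bar u_2u_3)\|_{L^{p'}L^{4/3}}\lesssim\sum_j\|u_j\|_{X^s}\prod_{l\ne j}\|u_l\|_Z.
\end{equation}
By \eqref{ZX}, \eqref{S1} and \eqref{tri}, the Duhamel map is a contraction on a ball of $X^s(J)\cap C(J;H^s)$ once $|J|$ is small in terms of $\|u_0\|_{H^s}$. This gives existence and continuous dependence, and the solution continues as long as its $H^s$ norm stays bounded. Uniqueness holds even in $C(J;L^4)$, by the first bound in \eqref{disp} and the local integrability of $|t|^{-n/8}$.

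On a compact interval $J'\subset I$ containing $t_0$, we have
\[
\|u\|_{X^s(J')}\lesssim\|u(t_0)\|_{H^s}+\|u\|_{Z(J')}^2\|u\|_{X^s(J')}.
\]
Splitting $J$ into intervals of small $Z$ norm proves \eqref{persist} and the criterion for $I=\R$. If $u_0\in H^\infty$, these facts apply to every $s$, so $u\in C^1(I;H^\infty)$. Conservation of energy then bounds $\|u(t)\|_4$, and hence $I=\R$.
\end{proof}

\section{A Truncated Interaction Morawetz Estimate in Dimension $n\ge5$}

\begin{proposition}[Correlation estimate]\label{mor}
There is $\beta=\beta(n)\in(0,\frac12]$ with the following property. Let $v\in C^1([0,T];H^\infty)$ solve
\[
i\partial_tv+\Delta^2v+F(v)+e=0,
\]
and suppose that $\|v(t)\|_{H^2}+\|v(t)\|_4\le K$ on $[0,T]$, where $K\ge1$. Then, for all $R\ge1$,
\[
\int_0^T\!\!\iint_{|x-y|\le1}|v(t,x)|^2|v(t,y)|^2\,dx\,dy\,dt
\lesssim K^6\big(R+TR^{-\beta}+R\|e\|_{L^1([0,T];L^2)}\big).
\]
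\end{proposition}

\begin{proof}
All implicit constants in this proof depend only on $n$. In particular, they are uniform in $\beta\in(0,\frac12]$. The function $U(x,y)=v(x)v(y)$ satisfies $\partial_tU=i(\mathcal HU+VU+G)$, where
\[
\mathcal H=\Delta_x^2+\Delta_y^2,\qquad V=|v(x)|^2+|v(y)|^2,\qquad G=e(x)v(y)+v(x)e(y).
\]
Use the orthogonal coordinates $z=(x-y)/\sqrt2$ and $w=(x+y)/\sqrt2$, and write $\nabla U$ for the full gradient on $\R^{2n}$. Define
\[
\psi(z)=\jz^{-\beta}\varphi(z/R),\qquad Y(z)=\psi(z)z,\qquad
\Lambda=Y\cdot\nabla_z+\tfrac12\dv Y.
\]
Every derivative of $\jz^{-\beta}$ carries a factor $\beta$. Treating $|z|\le R$ and $|z|\ge R$ separately, we obtain
\begin{equation}\label{omega}
\omega:=|\psi-\jz^{-\beta}|+\sum_{j=1}^3\jz^j|\nabla^j\psi|\lesssim\beta\jz^{-\beta}+R^{-\beta}.
\end{equation}
The operator $\Lambda$ is skew-symmetric, so the action $\mathcal M(t)=\frac12\Im(U,\Lambda U)$ satisfies
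\begin{equation}\label{action}
\mathcal M'=\Re(\mathcal HU,\Lambda U)+\Re(VU,\Lambda U)+\Re(G,\Lambda U).
\end{equation}
Since $\|\Lambda U\|_2\lesssim RK^2$, we have
\begin{equation}\label{easy}
|\mathcal M|\lesssim RK^4,\qquad |(G,\Lambda U)|\lesssim RK^3\|e\|_2.
\end{equation}

\medskip\noindent{\bf Step 1: The linear term.}
The Laplacians $\Delta_x$ and $\Delta_y$ equal $\frac12(\Delta_z+\Delta_w)\pm\nabla_z\cdot\nabla_w$. Thus
\[
\mathcal H=\tfrac12\Delta_w^2+\tfrac12\Delta_z^2+\Delta_z\Delta_w+2(\nabla_z\cdot\nabla_w)^2
=\tfrac12\Delta_w^2+\sum_DD^2,
\]
where $D$ runs over the symmetric operators
\[
2^{-1/2}\partial_{z_j}\partial_{z_k},\qquad \partial_{z_j}\partial_{w_k}\qquad(1\le j,k\le n),\qquad \sqrt2\,\nabla_z\cdot\nabla_w.
\]
Let $d_D\in\{1,2\}$ be the order of $D$ in $z$, so that $[D,z\cdot\nabla_z]=d_DD$. Note that $|DU|\lesssim|\nabla_z\nabla U|$ and $\sum_Dd_D|DU|^2\ge|\nabla_z\nabla U|^2$. Because $\Re(g,\Lambda g)=0$ and $\Delta_w$ commutes with $\Lambda$,
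\[
\Re(\mathcal HU,\Lambda U)=\sum_D\Re(DU,[D,\Lambda]U).
\]
Now $\Lambda=\psi\,(z\cdot\nabla_z+\frac n2)+\frac12z\cdot\nabla\psi$. By the product rule, $[D,\Lambda]U$ equals $d_D\psi DU$ plus terms containing a derivative of $\psi$. More precisely,
\[
\big|[D,\Lambda]U-d_D\jz^{-\beta}DU\big|\lesssim\omega W,\qquad
W:=|\nabla_z\nabla U|+\frac{|\nabla U|}{\jz}+\frac{|U|}{\jz^2}.
\]
With $Q=\int_{\R^{2n}}\jz^{-\beta}|\nabla_z\nabla U|^2$, we conclude that
\begin{equation}\label{lin0}
\Re(\mathcal HU,\Lambda U)\ge Q-C\int_{\R^{2n}}\omega W^2.
\end{equation}

For $0\le b\le\frac52$ and $n\ge5$ we have $\dv(z\jz^{-b-2})\ge\frac12\jz^{-b-2}$. Multiplying by $|g|^2$, integrating by parts and applying Cauchy--Schwarz gives Hardy's inequality
\[
\int_{\R^n}\jz^{-b-2}|g|^2\,dz\le16\int_{\R^n}\jz^{-b}|\nabla_zg|^2\,dz.
\]
Apply it to $U$ with $b=\beta+2$ and to $\nabla U$ with $b=\beta$. This yields
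\begin{equation}\label{hardy}
\iint_{|x-y|\le1}|U|^2\lesssim\int_{\R^{2n}}\jz^{-\beta}W^2\lesssim Q.
\end{equation}
Also $\int W^2\lesssim K^4$. By \eqref{omega}, the error in \eqref{lin0} is therefore at most $C\beta Q+CR^{-\beta}K^4$. We fix $\beta$ so small that
\begin{equation}\label{lin}
\Re(\mathcal HU,\Lambda U)\ge\tfrac12Q-CR^{-\beta}K^4.
\end{equation}

\medskip\noindent{\bf Step 2: The nonlinear term.}
With $\rho=|v|^2$, we have
\[
|U|^2\nabla_zV=2^{-3/2}\big[\nabla_x\big(\rho(x)^2\rho(y)\big)-\nabla_y\big(\rho(x)\rho(y)^2\big)\big].
\]
Two integrations by parts give
\[
\Re(VU,\Lambda U)=-\frac12\int|U|^2\,Y\cdot\nabla_zV=\frac18\int(\dv Y)\,V|U|^2.
\]
The function $\dv Y=n\psi+z\cdot\nabla\psi$ is positive for $|z|\le R$ and is $O(R^{-\beta})$ elsewhere. Since $\int V|U|^2=2\|v\|_4^4\|v\|_2^2$, we get
\begin{equation}\label{nonlin}
\Re(VU,\Lambda U)\ge-CR^{-\beta}K^6.
\end{equation}
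To finish, integrate \eqref{action} over $[0,T]$ and use \eqref{easy} and \eqref{hardy}--\eqref{nonlin}.
\end{proof}

\begin{remark}\label{weight}
The customary weight $|x-y|$ corresponds to $Y=z/|z|$. For that choice, the principal symbol of $\Re(\mathcal HU,\Lambda U)$ is a positive multiple of
\[
(\xi-\eta)^\perp\cdot(|\xi|^2\xi-|\eta|^2\eta)^\perp,
\]
where $\perp$ denotes projection orthogonal to $x-y$. This changes sign: it equals $-2$ when $x-y=e_1$, $\xi=3e_1+e_2$ and $\eta=2e_2$. The negative contribution comes from the product of $\Im(\bar v\nabla v)(x)$ and $\Im(\bar v\Delta^2v)(y)$. That product appears to be omitted from the terms $II_2^{(2)}$ and $II_2^{(3)}$ in the proof of Proposition~3.2 of the arXiv version of \cite{MWZ}. We make no claim about the truth of that proposition, and nothing here depends on it.
\end{remark}

\section{Almost Conservation Law}

Let $n/4<s\le2$, and let $u$ be the global solution with data $u_0\in H^\infty$. From now on, constants may depend on $n$, $s$ and an upper bound for $\|u_0\|_{H^s}$, but not otherwise on $u$. Given $T\ge1$, set
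\[
B=1+\|u\|_{L^\infty([0,T];L^4)}<\infty,\qquad A(M)=\|u_{>M}\|_{L^2([0,T];L^4)}.
\]
The Fourier transform of $F(u_{\le M/8})$ is supported in $|\xi|\le3M/4$. H\"older's inequality therefore gives, on $[0,T]$,
\begin{equation}\label{high}
\|P_{>M}F(u)\|_{4/3}\lesssim\|F(u)-F(u_{\le M/8})\|_{4/3}\lesssim B^2\|u_{>M/8}\|_4.
\end{equation}
This is the only nonlinear estimate needed in this section.

\begin{lemma}[Long-time Strichartz estimate]\label{long}
Let $\sigma=s+\gamma\in(2,3)$ and $\eps>0$. Then
\[
A(M)\lesssim_\eps M^{-\sigma}\qquad\text{for all }M\ge B^{1/\gamma}(BT)^\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{S3}, \eqref{high} and the definition of $B$, there is $C_0$ such that for all $M$,
\[
A(M)\le C_0M^{-\sigma}+C_0B^2M^{-2\gamma}A(M/8),\qquad A(M)\le C_0T^{1/2}B.
\]
Choose an integer $m\ge4$ with $\eps(m-3)\ge13$. Define the real number $\mu$ by $C_0B^2\mu^{-2\gamma}=8^{-m}$, so that $\mu\lesssim_\eps B^{1/\gamma}$. We claim that
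\begin{equation}\label{induct}
A(M)\le2C_0M^{-\sigma}+C_0T^{1/2}B\,(\mu/M)^m.
\end{equation}
For $M\le\mu$ this follows from the second bound above. For $M>\mu$ we have $A(M)\le C_0M^{-\sigma}+8^{-m}A(M/8)$. Since $2\cdot8^{\sigma-m}\le1$, the claim passes from $M/8$ to $M$. This proves \eqref{induct}.

If $M\ge B^{1/\gamma}(BT)^\eps$, the last term of \eqref{induct} is at most a constant times
\[
T^{1/2}B^{1+3/\gamma}(BT)^{-\eps(m-3)}M^{-3}\le M^{-\sigma},
\]
because $1+3/\gamma\le13$.
\end{proof}

We next bound $B$. We truncate only the kinetic part of the energy, so that its derivative has no sextic term. A similar device is used for random data in \cite{KMV}.

\begin{proposition}[Almost conservation]\label{acl}
For each $\delta>0$ and $T\ge1$ there is a dyadic $N$ such that
\[
B\le N\lesssim_\delta T^\delta\qquad\text{and}\qquad A(N)\lesssim_\delta1.
\]
\end{proposition}

\begin{proof}
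Let $\eps=\min\{\delta/10,1/2\}$, and let $N$ be the least dyadic number with $N\ge B^{1/\gamma}(BT)^\eps$. Then $N\ge B$, and $A(N)\lesssim_\eps1$ by Lemma~\ref{long}. It remains to bound $N$. Define
\[
\mathcal E(t)=\tfrac12(P_{\le32N}\Delta u,\Delta u)+\tfrac14\|u\|_4^4\ \ge\ \tfrac14\|u\|_4^4.
\]
Since $u_t=i(\Delta^2u+F(u))$ and $P_{>32N}$ is self-adjoint,
\[
\mathcal E'=\Re\big(\Delta^2u_{\le32N}+F(u),u_t\big)
=-\Re(\Delta^2u_{>32N},u_t)
=-\sum_{M>32N}\Re\big(\Delta^2u_M,iF(u)\big).
\]
In each term we may replace $F(u)$ by $P_{>M/4}F(u)$. Moreover, $\|\Delta^2u_M\|_4\lesssim M^4\|u_{>M/32}\|_4$. By \eqref{high}, Lemma~\ref{long} and $\sigma>2$,
\[
\int_0^T|\mathcal E'|\,dt\lesssim B^2\sum_{M>32N}M^4A(M/32)^2
\lesssim_\eps B^2\sum_{M\ge1}M^{4-2\sigma}\lesssim B^2.
\]
On the other hand, $\mathcal E(0)\lesssim N^{4-2s}\le N^{2\gamma}\lesssim B^2(BT)^{2\eps}$. Hence
\[
B^4\lesssim1+\sup_{[0,T]}\mathcal E\lesssim_\eps B^2(BT)^{2\eps}.
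\]
This gives $B\lesssim_\eps T^{2\eps}$, and then $N\lesssim B^4(BT)^\eps\lesssim_\eps T^{10\eps}\le T^\delta$.
\end{proof}

\section{Proof of the Main Theorem}

We keep the assumptions of Section~4 through Proposition~\ref{global}. The two preceding sections combine to show that the potential energy decays on average.

\begin{lemma}\label{avg}
For all $T\ge1$, we have $\displaystyle\int_0^T\|u(t)\|_4^4\,dt\lesssim T^{1-\beta/8}$.
\end{lemma}

\begin{proof}
Take $N$ from Proposition~\ref{acl} with $\delta=\beta/200$, and let $v=u_{\le8N}$. By conservation of mass, Proposition~\ref{mor} applies to $v$ with $K=CN^2$ and
\[
e=P_{\le8N}F(u)-F(v)=F(u)-F(v)-P_{>8N}F(u).
\]
Since $\|u-v\|_4\lesssim\|u_{>N}\|_4$, H\"older's inequality and \eqref{high} give $\|e\|_{4/3}\lesssim B^2\|u_{>N}\|_4$. The function $e$ has frequencies at most $48N$, so Bernstein's inequality yields
\[
\|e\|_{L^1([0,T];L^2)}\lesssim T^{1/2}N^{n/4}B^2A(N)\lesssim T^{1/2}N^4.
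\]
The choice $R=T^{1/4}$ now gives, for $\rho=|v|^2$,
\[
\int_0^T\!\!\iint_{|x-y|\le1}\rho(t,x)\rho(t,y)\,dx\,dy\,dt\lesssim N^{16}T^{1-\beta/4}.
\]

Let $\chi$ be the indicator function of $\{|x|\le1/(32N)\}$, normalized to have integral one. On the support of $\hat\rho$ we have $|\xi|\le32N$, and so $\int\chi(x)\cos(x\cdot\xi)\,dx\ge\cos1$. By Plancherel's theorem,
\[
\|v\|_4^4\lesssim\|\chi*\rho\|_2^2=\iint(\chi*\chi)(x-y)\rho(x)\rho(y)
\lesssim N^n\iint_{|x-y|\le1}\rho(x)\rho(y).
\]
Finally, $\int_0^T\|u-v\|_4^4\,dt\lesssim B^2A(N)^2\lesssim N^2$. Altogether,
\[
\int_0^T\|u\|_4^4\,dt\lesssim N^{23}T^{1-\beta/4}\lesssim T^{1-\beta/8}.\qedhere
\]
\end{proof}

\begin{proposition}\label{global}
Let $n/4<s\le2$ and $u_0\in H^\infty$. Then $\|u\|_{Z(\R)}\le C(\|u_0\|_{H^s})$.
\end{proposition}

\begin{proof}
Since $\bar u(-t)$ is also a solution, we consider only $t\ge0$. We have $\|F(u)\|_{L^{q/3}L^{4/3}}=\|u\|_Z^3$. Thus \eqref{S2} and a continuity argument give $\eta=\eta(n)>0$ such that
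\begin{equation}\label{small}
\|S(t-t_0)u(t_0)\|_{Z([t_0,b))}\le2\eta\quad\Longrightarrow\quad\|u\|_{Z([t_0,b))}\le4\eta.
\end{equation}
By \eqref{ZX} and \eqref{S1}, we can split $[0,\infty)$ into $O(1)$ intervals $[a,b)$ on each of which $\|S(t)u_0\|_{Z([a,b))}\le\eta$. By induction on these intervals, it suffices to bound $\|u\|_{Z([a,b))}$ in terms of $\|u_0\|_{H^s}$ and a bound $L$ for $\|u\|_{Z([0,a])}$.

For $t_0\ge a$, consider the free wave
\[
h(t)=S(t-t_0)u(t_0)-S(t)u_0=i\int_0^{t_0}S(t-\tau)F(u(\tau))\,d\tau.
\]
Its $L^2$ norm is at most $2\|u_0\|_2$. Hence $\|h\|_{L^p(\R;L^4)}\lesssim1$ and $\|P_{\le M}h(t)\|_4\lesssim M^{n/4}$. For $t\ge t_0$, \eqref{disp} and the monotonicity of $k_M$ give
\[
\|P_{>M}h(t)\|_4\lesssim g(t_0):=\int_0^{t_0}k_M(t_0-\tau)\|u(\tau)\|_4^3\,d\tau.
\]
Interpolating between $L^p_t$ and $L^\infty_t$, we get
\[
\|h\|_{Z([t_0,\infty))}\le C_1\big(M^{n/4}+g(t_0)\big)^{1-p/q}.
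\]
Fix $M$ so small that $C_1(2M^{n/4})^{1-p/q}\le\eta$.

We now look for a time $t_0$ with $g(t_0)\le M^{n/4}$. By \eqref{persist}, $\|u(a)\|_{H^s}\lesssim_L1$, so Lemma~\ref{avg} applies with initial time $a$. Split the integral defining $g$ at $\tau=a$. H\"older's and Young's inequalities give, for $T\ge1$,
\begin{align*}
\frac1T\int_a^{a+T}g(t_0)\,dt_0
&\le\|k_M\|_1\Big(T^{-3/q}L^3+T^{-3/4}\|u\|_{L^4([a,a+T];L^4)}^3\Big)\\
&\lesssim_LT^{-3/q}+T^{-3\beta/32}.
\end{align*}
For some $T$ depending only on $L$ and the bound for $\|u_0\|_{H^s}$, there is therefore a time $t_0\in[a,a+T]$ with $g(t_0)\le M^{n/4}$.

For this time, $\|h\|_{Z([t_0,\infty))}\le\eta$. If $t_0<b$, then \eqref{small} gives $\|u\|_{Z([t_0,b))}\le4\eta$. In any case Proposition~\ref{acl}, with initial time $a$, gives $\|u\|_{Z([a,a+T])}\lesssim_L1$. This bounds $\|u\|_{Z([a,b))}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
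Let $s>n/4$ and $u_0\in H^s$, and let $u\in C(I;H^s)$ be the maximal solution. Apply Proposition~\ref{global}, with exponent $\min\{s,2\}$, to the data $P_{\le N}u_0\in H^\infty$. The corresponding solutions are bounded in $Z(\R)$ uniformly in $N$. As $N\to\infty$, they converge to $u$ in $C(J;H^s)$ for each compact $J\subset I$. Thus $\|u\|_{Z(I)}\le C(\|u_0\|_{H^s})$. Proposition~\ref{local} now gives $I=\R$ and
\[
\|u\|_{X^s(\R)}\le C(\|u_0\|_{H^s}).
\]

\noindent{\bf Scattering.} By \eqref{S1} and \eqref{tri},
\[
\|S(-t_2)u(t_2)-S(-t_1)u(t_1)\|_{H^s}\lesssim\|u\|_{Z([t_1,t_2])}^2\|u\|_{X^s(\R)}\longrightarrow0
\]
as $t_1,t_2\to+\infty$ or $t_1,t_2\to-\infty$. So the limits $u_\pm=\lim_{t\to\pm\infty}S(-t)u(t)$ exist in $H^s$.
\end{proof}

\begin{remark}
The wave operators also exist. Given $u_+\in H^s$, take $\eta$ small and then $T$ large. By \eqref{ZX}, \eqref{S1} and \eqref{tri}, the map $u\mapsto S(t)u_+-i\int_t^\infty S(t-\tau)F(u)\,d\tau$ is a contraction in the norm of $X^s([T,\infty))$ on the set where $\|u\|_{X^s}\le C\|u_+\|_{H^s}$ and $\|u\|_Z\le\eta$. Its fixed point extends to a global solution by Theorem~\ref{main}. Negative times are treated in the same way.
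\end{remark}

\end{document}
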